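\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Pol}{\operatorname{Pol}}

\title[Host--Kra theory and torsion]{Host--Kra theory for countable abelian groups and the role of torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $G$ be a countable abelian group. We determine when the universal characteristic factors of ergodic $G$-systems can be described by nilpotent homogeneous spaces. Every ergodic $G$-system of finite order is a factor of an inverse limit of such spaces if and only if the torsion subgroup of $G$ has bounded exponent. In particular, for $G=\bigoplus_{p\in\mathcal P}\F_p$ with $\mathcal P$ unbounded, Shalom's structure theorem for systems of order $<3$ fails in order $<4$, even if one allows extensions and nilpotent Polish groups of any step. We also show that the Host--Kra theorem in its original form characterizes the groups $\Z^d$ among torsion-free groups. This answers a question of Jamneshan, Shalom and Tao.
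\end{abstract}
\maketitle

\section{Introduction}
The theorem of Host and Kra \cite{HK} and Ziegler \cite{Z} identifies the universal characteristic factors of an ergodic $\Z$-system with inverse limits of nilsystems. Much work has gone into finding a version of it for abelian groups that are not finitely generated, starting with $\F_p^\omega$ \cite{BTZ} and $\bigoplus_{p\in\mathcal P}\F_p$ \cite{Sh1}. Ackelsberg, Jamneshan and Shalom \cite{AJS} recently described the general case as a difficult open problem. In this paper we find all countable abelian groups for which the theorem holds up to an extension of the system.

Here is an informal summary. Precise statements are in Section \ref{main:sec}.
\begin{itemize}
\item \textbf{Unbounded torsion.} If $G$ has elements of arbitrarily large finite order, the structure theorem fails. We construct a system of order $<4$ that is not a factor of any inverse limit of nilpotent systems.
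\item \textbf{Bounded torsion.} For all other groups, every system of finite order is a factor of a single nilpotent system.
\item \textbf{The theorem without extensions.} The original form of the theorem fails unless $G$ is the direct sum of $\Z^d$ and a group of bounded exponent. For example, it fails for $\Q$ and for $\Z^\omega$.
\end{itemize}

\subsection{Characteristic factors and nilpotent systems}
Throughout, $G$ is a countable abelian group, and compact spaces are metrizable.

\begin{defn}[Systems of finite order]
A \emph{$G$-system} is a standard probability space $(X,\mu)$ with a measure preserving action $(T_g)_{g\in G}$. For ergodic $X$, the universal characteristic factor $Z_{<k}(X)$ is defined by the property that $E(f|Z_{<k}(X))=0$ exactly when the Gowers--Host--Kra seminorm $\|f\|_{U^k}$ vanishes; see \cite{HK,BTZ}. We say that $X$ has \emph{order $<k$} if $X=Z_{<k}(X)$.
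\end{defn}

\begin{defn}[Nilpotent systems]\label{nil:def}
An ergodic $G$-system is an \emph{$s$-step nilpotent system} if it is isomorphic to $(\mG/\Gamma,\mu)$, where $\mG$ is an $s$-step nilpotent Polish group, $\Gamma$ is a closed co-compact subgroup, $\mu$ is a $\mG$-invariant Borel probability measure, and $G$ acts through a homomorphism $\varphi:G\to\mG$. A \emph{nilpotent system} is an $s$-step nilpotent system for some $s$.
\end{defn}

These are also called translational systems \cite{JST2}. The definition is deliberately wide: $\mG$ need not be locally compact, $\Gamma$ need not be discrete, and $s$ may exceed the order of the system.

We write $\T=\R/\Z$ additively, and $\|\cdot\|$ is the distance to $0$. For a transformation $h$ put $\Delta_hF=F\circ h-F$. If a group $H$ acts on a measure space, a measurable $\T$-valued function $F$ is an \emph{$H$-polynomial of degree $\le d$} when $\Delta_{h_0}\cdots\Delta_{h_d}F=0$ almost everywhere for all $h_0,\dots,h_d\in H$. The $G$-polynomials on a $G$-system are its \emph{phase polynomials}. The following cases of the problem are known.

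\begin{thm}[Earlier structure theorems]\label{known:thm}
Let $X$ be an ergodic $G$-system of order $<k+1$.
\begin{enumerate}[(i)]
\item If $G$ is finitely generated, then $X$ is an inverse limit of $k$-step nilsystems \cite{HK,Z}, \cite[Theorem 5.12]{CS}.
\item If $k=2$, then $X$ is an inverse limit of $2$-step nilpotent systems. This is due to Shalom \cite{Sh1} for $\bigoplus_{p\in\mathcal P}\F_p$, and to Jamneshan, Shalom and Tao \cite{JST1} for all $G$.
\item If $G$ has bounded exponent, then $X$ is a factor of an ergodic $G$-system generated by phase polynomials of degree $\le k$ \cite{JST3}.
\end{enumerate}
\end{thm}

It is also shown in \cite{JST3} that the extension in (iii) can be taken $k$-step nilpotent. For $\bigoplus_{p\in\mathcal P}\F_p$, Shalom \cite{Sh2} obtained nilpotent extensions in every order, in a framework that allows the acting group to be enlarged. For general $G$, Candela and Szegedy \cite{CS} showed that systems of finite order are compact nilspaces. Candela, Gonz\'alez-S\'anchez and Szegedy \cite{CGSS2} described the $\Z^\omega$-systems of finite order as factors of inverse limits of polynomial orbit systems, which are orbit closures inside homogeneous spaces \cite{AJS}. They have also proved the inverse conjecture of Jamneshan and Tao for all finite abelian groups \cite{CGSS3}. These results might suggest that nilpotent systems suffice for every $G$. We show that they do not.

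\subsection{Main results}\label{main:sec}

\begin{thm}[Groups that admit a structure theorem]\label{Main:thm}
For a countable abelian group $G$ the following are equivalent.
\begin{enumerate}[(i)]
\item The torsion subgroup of $G$ has bounded exponent.
\item Every ergodic $G$-system of finite order is a factor of a nilpotent $G$-system.
\item Every ergodic $G$-system of order $<4$ is a factor of an inverse limit of nilpotent $G$-systems.
\end{enumerate}
If the exponent in (i) is $m$ and the order in (ii) is $<k+1$, then the nilpotent system can be taken of step $O_{k,m}(1)$.
\end{thm}

By Theorem \ref{known:thm}(ii), the order in (iii) cannot be lowered.

\begin{cor}\label{Fp:cor}
Let $\mathcal P$ be an unbounded countable multiset of primes. There is an ergodic $\bigoplus_{p\in\mathcal P}\F_p$-system of order $<4$ that is not a factor of any inverse limit of nilpotent $\bigoplus_{p\in\mathcal P}\F_p$-systems.
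\end{cor}

So in any theorem of the kind proved in \cite{Sh2}, the acting group has to be enlarged, no matter how large $\min\mathcal P$ is. The same failure occurs for $\Q/\Z$ and for the Pr\"ufer groups.

Jamneshan, Shalom and Tao \cite[Question 1.5]{JST2} asked whether some ergodic $\Z^\omega$-system of order $<k+1$ fails to be an inverse limit of $k$-step translational systems. The next theorem shows that this happens for $k=3$, and for every torsion-free group that is not finitely generated.

\begin{thm}[The structure theorem without extensions]\label{exact:thm}
Suppose that every ergodic $G$-system of order $<4$ is an inverse limit of nilpotent $G$-systems. Then $G\cong\Z^d\oplus B$, where $d$ is finite and $B$ has bounded exponent. In particular, a countable torsion-free abelian group satisfies the Host--Kra structure theorem if and only if it is finitely generated.
\end{thm}

\begin{rem}
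We leave two points open. We do not prove the converse of Theorem \ref{exact:thm} for infinite $B$. We also do not decide whether the step in Theorem \ref{Main:thm}(ii) can always be taken to be $k$.
\end{rem}

\subsection{The structure of the paper}
In Section \ref{poly:sec} we show that a phase polynomial on $\mG/\Gamma$ is a polynomial for the whole group $\mG$. Both directions of Theorem \ref{Main:thm} use this.

Sections \ref{ex:sec}--\ref{obs:sec} treat the counterexample. It is a mapping torus over a space of cubic polynomials, and may be viewed as a cubic relative of the Heisenberg-type example in \cite[Section 9]{Sh1}. On an infinite cyclic cover it carries a quadratic polynomial that has polynomial $n$-th roots for infinitely many $n$. In a nilpotent extension, these roots would force infinitely many eigenfunctions to be equicontinuous. Rudolph \cite{R} showed that an inverse limit of nilsystems need not be homogeneous. Our obstruction is different in that it survives both extensions and inverse limits.

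Sections \ref{tf:sec} and \ref{bdd:sec} prove the positive direction, and Section \ref{end:sec} deduces the main theorems. The appendices collect the facts we quote about nilspaces and two lemmas about polynomials on $\Z$.

\section{Phase polynomials on nilpotent systems}\label{poly:sec}
We need the following form of \cite[Lemma C.1]{BTZ}.

\begin{lem}[Separation]\label{sep:lem}
For each $d$ there is $\varepsilon_d>0$ such that, on any ergodic $G$-system, a phase polynomial $F$ of degree $\le d$ with $\int\|F\|\,d\mu<\varepsilon_d$ is constant.
\end{lem}

\begin{lem}[Polynomials for an ergodic subgroup]\label{poly:lem}
Let an $s$-step nilpotent group $\mG$ act by measure preserving transformations on a $\sigma$-finite measure space, and let $H\le\mG$ act ergodically. Then every $H$-polynomial of degree $\le j$ is a $\mG$-polynomial of degree $O_{j,s}(1)$.
\end{lem}
\begin{proof}
The products of $H$ with the terms of the upper central series form a chain from $H$ to $\mG$ of length $s$, each normal in the next. So we may assume that $H$ is normal. Let $\mathcal M_j$ be the group of $H$-polynomials of degree $\le j$, so that $\mathcal M_0$ consists of the constants. For $j\ge1$ and $F\in\mathcal M_j$, the function
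$$\lambda_F(h_1,\dots,h_j)=\Delta_{h_1}\cdots\Delta_{h_j}F$$
is a constant. It is a homomorphism in each $h_l$, because $\Delta_{hh'}-\Delta_h-\Delta_{h'}$ is a second derivative. It vanishes identically exactly when $F\in\mathcal M_{j-1}$. For $a\in\mG$ we have $F\circ a\in\mathcal M_j$ and
\begin{equation}\label{conj}
\lambda_{F\circ a}(h_1,\dots,h_j)=\lambda_F(ah_1a^{-1},\dots,ah_ja^{-1}).
\end{equation}

Let $H_i$ be the intersection of $H$ with the $i$-th term of the lower central series of $\mG$. Say that $F$ has weight $\le w$ if $\lambda_F$ vanishes on $H_{i_1}\times\dots\times H_{i_j}$ whenever $i_1+\dots+i_j>w$. Every $F$ has weight $\le js$, and weight $\le j-1$ means $\lambda_F=0$. For $h\in H_i$ we have $aha^{-1}\in hH_{i+1}$, so by \eqref{conj} the operator $\Delta_a$ lowers the weight by one. Thus any $js$ derivatives from $\mG$ map $\mathcal M_j$ into $\mathcal M_{j-1}$. The lemma follows by induction on $j$.
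\end{proof}

In the rest of this section $\mG,\Gamma,\mu$ are as in Definition \ref{nil:def}. The measure $\mu$ has full support, and for measurable $F$ the map $h\mapsto F\circ h$ is continuous in measure.

\begin{rem}\label{open:rem}
In a nilpotent system we may replace $\mG$ by any open subgroup that contains $\varphi(G)$. Indeed, the orbits of such a subgroup are open and $G$-invariant, so by ergodicity there is only one.
\end{rem}

\begin{lem}[Eigenfunctions are continuous]\label{eig:lem}
Let $F:\mG/\Gamma\to\T$ be measurable, and suppose that $\Delta_hF$ is a constant $\chi(h)$ for every $h\in\mG$. Then $\chi$ is a character of the compact abelian group $\mG/\overline{[\mG,\mG]\Gamma}$, and $F-\chi$ is constant almost everywhere.
\end{lem}
\begin{proof}
The map $\chi$ is a continuous homomorphism. We induct on the step. If $\mG$ is abelian, then $\mG/\Gamma$ is a compact group with Haar measure, and the claim is standard.

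Otherwise let $N$ be the last non-trivial term of the lower central series. It is central and $\chi(N)=0$. The group $K=\overline{N\Gamma}/\Gamma$ is compact and acts on $\mG/\Gamma$ on the right. The image of $N$ is dense in $K$ and preserves $\mu$ and $F$. By continuity, so does $K$. Hence $F$ descends to $\mG/\overline{N\Gamma}$, on which $\mG/\overline N$ acts, and the induction hypothesis applies.
\end{proof}

\begin{lem}[Polynomial extensions]\label{ext:lem}
Let $Y$ be an $s$-step nilpotent system and let $U$ be a finite or countable product of copies of $\F_p$. Let $Y\times_\rho U$ be an ergodic skew product in which every coordinate of every $\rho(g,\cdot)$ is a phase polynomial of degree $\le j$. Then $Y\times_\rho U$ is a nilpotent system of step $O_{j,s}(1)$.
\end{lem}
\begin{proof}
Write $Y=\mG/\Gamma$ and let $F:Y\to\F_p\subset\T$ be one of these coordinates. By Lemma \ref{poly:lem} it is a $\mG$-polynomial of degree $\le d=O_{j,s}(1)$. By Lemma \ref{sep:lem}, $\Delta_hF=0$ for $h$ near the identity, so $F$ is invariant under an open subgroup. The orbits of this subgroup are open and compact, and Lemma \ref{eig:lem} shows that $F$ is almost everywhere constant on each. We may therefore take every $\rho(g,\cdot)$ to be continuous.

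Let $\mathcal F$ be the closed subgroup of $C(Y,U)$ formed by the $\mG$-polynomials of degree $\le d$. The Polish group $\mG\ltimes\mathcal F$ is nilpotent of step at most $s+d+1$. It acts on $Y\times U$ by $(h,f)(y,u)=(hy,u+f(y))$. This action is continuous and transitive, and it preserves the product measure. Finally, $G$ acts through the homomorphism $g\mapsto(\varphi(g),\rho(g,\cdot))$.
\end{proof}

\section{A system of order $<4$}\label{ex:sec}
Let $H$ be an infinite subgroup of $\Q/\Z$, let $R\subset\Q$ be its preimage, and let $\iota:H\to\T$ be the inclusion. The dual $\hat H$ is uncountable. For each $l\ge1$ its $l$-torsion is finite, being dual to $H/lH$. So only countably many characters have a non-zero multiple in $\Z\iota$. Choose any other character and extend it to $\Q/\Z$. This gives a homomorphism $\xi:\Q\to\T$ with $\xi(1)=0$ and
\begin{equation}\label{indep}
l\,\xi|_H\notin\Z\iota\qquad\text{for all integers }l\ne0.
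\end{equation}

For $P:R\to\T$ put $S_tP=P(\cdot+t)$. Let $\Omega$ be the set of all $P$ such that
$$(S_a-1)(S_b-1)(S_c-1)P=\xi(abc)\qquad\text{for all }a,b,c\in R.$$
This set is compact and shift invariant, and it contains $t\mapsto\xi(t^3/6)$. The difference of two of its elements is a polynomial of degree $\le2$.

The group $R$ acts on $\R\times\Omega$ by $(r,P)\mapsto(r+t,S_tP)$. So $H=R/\Z$ acts on the compact space $(\R\times\Omega)/\Z$, whose points we write as $[r,P]$. Let $X_H$ be a minimal subset of this space, equipped with an ergodic measure. Given a surjective homomorphism $\theta:G\to H$, we regard $X_H$ as a $G$-system.

\begin{prop}\label{order:prop}
The system $X_H$ has order $<4$.
\end{prop}
\begin{proof}
By Theorem \ref{top:thm}(ii), it suffices to show that a dynamical $4$-cube is determined by any $15$ of its vertices. Let $\mathcal C$ be the closure of the set of tuples $(S_{t_\omega}P)_{\omega\in\{0,1\}^4}$, where $P\in\Omega$ and $t_\omega\in R$ is an affine function of $\omega$. Every tuple in $\mathcal C$ has alternating sum zero. Since $H$ is represented by $R\cap[0,1]$, compactness shows that every dynamical $4$-cube has the form $([r_\omega,P_\omega])_\omega$, with $r_\omega\in\R$ affine and $(P_\omega)\in\mathcal C$.

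Suppose that $([r'_\omega,P'_\omega])_\omega$ is another such cube, equal to the first at $15$ vertices. The affine function $n_\omega=r'_\omega-r_\omega$ is an integer at those vertices, hence at all of them. The tuples $(S_{n_\omega}P_\omega)$ and $(P'_\omega)$ both lie in $\mathcal C$ and agree at $15$ vertices. Their alternating sums vanish, so they are equal.
\end{proof}

In the next two sections $W$ is an ergodic $G$-system with a factor map to $X_H$. We write this map as $w\mapsto[r(w),P_w]$ with $r(w)\in[0,1)$. Then $r(w)$ is uniformly distributed, and
\begin{equation}\label{coord}
P_{T_gw}=S_tP_w,\qquad\text{where }t=r(T_gw)-r(w)\equiv\theta(g)\pmod 1.
\end{equation}

\section{Reduction to a single nilpotent system}\label{red:sec}

\begin{prop}\label{fg:prop}
If $W$ is the inverse limit of an increasing sequence of factors $Y_i$, then $X_H$ is a factor of some $Y_i$.
\end{prop}
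\begin{proof}
By ergodicity, $E(e^{2\pi ir}|Y_i)$ is a constant multiple of the eigenfunction $e^{2\pi ir}$. For large $i$ it is non-zero, so $r$ is $Y_i$-measurable. Let $\lambda$ be the relatively independent self-joining of $W$ over $Y_i$, and let $\mu_w$ be the conditional measure on the fiber of $w$. Put
$$Q_{w,w'}=P_w-P_{w'},\qquad \varepsilon=\sum_{j=0}^4\int\|Q_{w,w'}(j)\|\,d\lambda.$$
Then $\varepsilon\to0$ as $i\to\infty$. We fix $i$ with $\varepsilon$ sufficiently small and show that $Q=0$ almost everywhere. This means that $P_w$ is $Y_i$-measurable, as required.

Let $\mathcal R\cong\R^2\times\T$ be the group of real polynomials of degree $\le2$ modulo integer constants. As $R$ is dense in $\R$, we may regard $\mathcal R$ as a shift invariant Borel subgroup of $\T^R$.

\textit{Claim: $Q_{w,w'}\in\mathcal R$ almost everywhere.}
Let $t\in R\cap(0,4]$ and choose $g$ with $\theta(g)\equiv t$. By \eqref{coord}, $P_w(t)=P_{T_gw}(j)$ with $j=\lfloor r(w)+t\rfloor\in\{0,\dots,4\}$. Since $r(w)=r(w')$ and $\lambda$ is invariant, we get $\int\|Q(t)\|\,d\lambda\le\varepsilon$.

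Write $R$ as an increasing union of groups $\frac1{n_l}\Z$ with $n_l\ge2$, and put $\delta_l=\frac1{n_l}\sum_{j=1}^{4n_l}\|Q(j/n_l)\|$. By Fatou's lemma, $\int\liminf_l\delta_l\,d\lambda\le4\varepsilon$. So on a set of measure greater than $1/2$, Lemma \ref{small:lem}(i) applies to $j\mapsto Q(j/n_l)$ for infinitely many $l$. For such $l$, the function $Q$ agrees on $\frac1{n_l}\Z$ with a real polynomial of degree $\le 2$ that is uniformly bounded at $0$, $1/n_1$ and $1$. A subsequence of these polynomials converges, so $Q\in\mathcal R$ on this set.

The function $w\mapsto\mu_w\{w':Q_{w,w'}\in\mathcal R\}$ is invariant, so it is a constant greater than $1/2$. The condition $Q_{w,w'}\in\mathcal R$ is an equivalence relation, and at most one class in a fiber has mass greater than $1/2$. The claim follows.

Now define $h_{w,w'}\in\mathcal R$ by $h_{w,w'}(t)=Q_{w,w'}(t-r(w))$, using the real polynomial to evaluate the right side. By \eqref{coord} this is an invariant function of $(w,w')$. The law of $h_{w,\cdot}$ under $\mu_w$ is thus an invariant function of $w$, hence a fixed probability measure $\nu$ on $\mathcal R$.

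The identity $h_{w,w''}=h_{w,w'}+h_{w',w''}$ shows that $\nu$ is invariant under translation by $\nu$-almost every element. So $\nu$ is the Haar measure of a compact subgroup of $\mathcal R$, which must lie in the group $\T$ of constants. The mean of $\|\cdot\|$ on this subgroup is at most $\varepsilon$. On a non-trivial closed subgroup of $\T$ that mean is at least $2/9$. Hence $\nu$ is the point mass at $0$, and $Q=0$.
\end{proof}

\section{The system has no nilpotent extension}\label{obs:sec}

\begin{prop}\label{obs:prop}
Suppose that for infinitely many $n$ there is $g_n\in G$ with $ng_n=0$ and $\theta(g_n)=1/n$. Then $X_H$ is not a factor of any nilpotent $G$-system.
\end{prop}
\begin{proof}
Assume that $W=\mG/\Gamma$ is an $s$-step nilpotent system with $X_H$ as a factor. Let $d\ge2$ be the degree bound in Lemma \ref{poly:lem} for $j=2$. Below, $n\ge d$ ranges over the integers in the hypothesis.

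\textit{Step 1: an infinite cyclic cover.}
The function $\alpha=r\bmod1$ is a phase polynomial of degree $\le1$. By Lemmas \ref{poly:lem} and \ref{sep:lem}, $\Delta_h\alpha$ is constant for all $h\in\mG$ near the identity. The elements with this property form a subgroup containing $\varphi(G)$. By Remark \ref{open:rem} we may assume that it is all of $\mG$. Put
$$\widetilde W=\{(w,r):r\in r(w)+\Z\},\qquad \widetilde\mG=\{(h,t)\in\mG\times\R:t\equiv\Delta_h\alpha\}.$$
We give $\widetilde W\cong W\times\Z$ the product of $\mu$ and counting measure. The $s$-step nilpotent group $\widetilde\mG$ acts on it by the measure preserving maps $(w,r)\mapsto(hw,r+t)$.

Let $\widetilde G$ be the subgroup of all $(\varphi(g),t)$ with $t\equiv\theta(g)$. It contains the central element $\tau=(1_{\mG},1)$. A $\tau$-invariant function is a function on $W$, so $\widetilde G$ acts ergodically. The elements $\gamma_n=(\varphi(g_n),1/n)\in\widetilde G$ satisfy
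$$\gamma_n^n=\tau.$$
This relation is the only use of torsion in the proof.

\textit{Step 2: roots and eigenfunctions.}
Define $F(w,r)=P_w(r-r(w))$. By \eqref{coord}, $F(T_gw,r+t)=P_w(r-r(w)+t)$ whenever $t\equiv\theta(g)$. So the third derivative of $F$ along elements of $\widetilde G$ with real coordinates $a,b,c$ is the constant $\xi(abc)$. In particular $\Delta_\tau F=\sum_{i=1}^3\binom ni\Delta_{\gamma_n}^iF$. Put
$$\psi=6\Delta_\tau F,\qquad
\psi_n=6\Delta_{\gamma_n}F+3(n-1)\Delta_{\gamma_n}^2F+(n-1)(n-2)\Delta_{\gamma_n}^3F.$$
Then $n\psi_n=\psi$. Each $\psi_n$ is a $\widetilde G$-polynomial of degree $\le2$. By Lemma \ref{poly:lem} it is a $\widetilde\mG$-polynomial of degree $\le d$.

Let $a_n\in[0,1)$ represent $\xi(1/n)$, so that $na_n\in\Z$. The function
$$\phi_n=\Delta_\tau\Delta_{\gamma_n}F-a_nr\pmod1$$
is $\tau$-invariant, so it is defined on $W$. It satisfies $\Delta_{T_g}\phi_n=\xi_n(\theta(g))$, where $\xi_n\in\hat H$ is given by $\xi_n(t)=\xi(t/n)-a_nt$. Moreover,
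\begin{equation}\label{link}
\Delta_\tau\psi_n=6(\phi_n+a_nr)+\text{constant}.
\end{equation}

Let $M=6\cdot d!$. The characters $M\xi_n$ are pairwise distinct. Indeed, $n\xi_n\in\xi|_H+\Z\iota$. If $M\xi_n=M\xi_{n'}$, then multiplying by $nn'$ gives $M(n'-n)\xi|_H\in\Z\iota$, and $n=n'$ by \eqref{indep}.

\textit{Step 3: equicontinuity.}
For $h\in\mG$ near the identity, let $\tilde h=(h,t_h)$ be its lift with $t_h$ near $0$. For almost every $w$, the sequence
$$u(j)=(\Delta_{\tilde h}\psi_n)\big(\gamma_n^j(w,r(w))\big)$$
is a polynomial of degree $\le d$ on $\Z$, and $nu(j)$ is the value of $\Delta_{\tilde h}\psi$ at the same point. Since $\tau$ is central, \eqref{link} gives
$$u(n)-u(0)=6(\Delta_h\phi_n(w)+a_nt_h).$$
Apply Lemma \ref{small:lem}(ii) and integrate over $w$. The points that occur have real coordinate in $[0,d+3]$, so
\begin{equation}\label{equi}
\int_W\|\Delta_h(M\phi_n)\|\,d\mu\le M|t_h|+C_d(d+2)\int_{\{0\le r\le d+3\}}\|\Delta_{\tilde h}\psi\|.
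\end{equation}

The right side does not depend on $n$, and it tends to $0$ as $h\to1$. To see the latter, note that $t_h\to0$, and that $\tilde h$ acts on $W\times\Z$ as $h\times\mathrm{id}$ unless $r(w)$ is within $|t_h|$ of an integer.

By Lemma \ref{poly:lem}, $\Delta_h(M\phi_n)$ is a phase polynomial of degree $\le d$. By \eqref{equi} and Lemma \ref{sep:lem}, there is an open neighborhood $V$ of the identity with the following property. For all $h\in V$ and all $n$, the function $\Delta_h(M\phi_n)$ is a constant $\chi_n(h)$ with $\|\chi_n(h)\|\le1/10$.

Using Remark \ref{open:rem} again, we may assume that these derivatives are constant for all $h\in\mG$. By Lemma \ref{eig:lem} the $\chi_n$ are characters of a compact abelian quotient of $\mG$. They are distinct, since $\chi_n\circ\varphi=M\xi_n\circ\theta$. But $\cos(2\pi\chi_n)\ge1/2$ on the image of $V$, which is a non-empty open set. This contradicts Bessel's inequality for the indicator function of that set.
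\end{proof}

\section{The torsion-free case}\label{tf:sec}
We turn to the positive direction, using the terminology of Appendix \ref{nil:app}. The plan in this section is to extend the system until further extensions give nothing new, in the spirit of Austin's sated extensions \cite{Au}. Divisibility of the group of phase polynomials was used for a similar purpose in \cite{Sh3,JST2}.

\begin{prop}\label{split:prop}
Let $G$ be torsion-free. Every $k$-step minimal $G$-system is a factor of a $k$-step minimal $G$-system $Y$ such that every compact nilspace extension of $Y$ of degree $1\le j\le k$ splits.
\end{prop}
\begin{proof}
\textit{Step 1: construction of $Y$.}
A \emph{test} on a $k$-step minimal system $X$ is a continuous function $\Phi:C^l(X)\times S^{\{0,1\}^l}\to\R$, where $l\ge1$ and $S$ is the unit sphere of some $\mathbb C^N$. For a factor map $\pi:X'\to X$ of $k$-step minimal systems put
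$$\operatorname{val}(\Phi,X')=\inf_{v\in C(X',S)}\ \sup_{c\in C^l(X')}\Phi(\pi\circ c,v\circ c).$$
Let $\operatorname{val}(\Phi)$ be the infimum over all such $X'$.

The quantity $\operatorname{val}(\Phi,X')$ is $1$-Lipschitz in $\Phi$ and does not increase when $X'$ is extended. The tests have a countable dense subset, and countably many extensions of $X$ have a common extension, namely a minimal subset of their fiber product. So a single $X'$ attains $\operatorname{val}(\Phi)$ for all tests on $X$. Starting with the given system, repeat this operation and let $Y$ be the inverse limit. Tests pulled back from the finite stages are dense among the tests on $Y$. Therefore
\begin{equation}\label{sated}
\operatorname{val}(\Phi,Y)=\operatorname{val}(\Phi)\qquad\text{for every test $\Phi$ on $Y$.}
\end{equation}

\textit{Step 2: subgroups of the circle.}
Let $E\to Y$ be a nilspace extension of degree $j$ whose group $U$ is a closed subgroup of $\T$. Choose finitely many continuous functions $f:E\to\mathbb C$ with $f(x+u)=e^{2\pi iu}f(x)$ and with no common zero. After normalization they give a $U$-equivariant map $\kappa:E\to S$. Consider the test
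$$\Phi(c,v)=\min_{\tilde c}\max_\omega|v_\omega-\kappa(\tilde c_\omega)|,\qquad c\in C^{j+1}(Y),$$
where $\tilde c$ runs over the cubes of $E$ above $c$. It is continuous because these cubes form an orbit of a compact group.

We claim that $\operatorname{val}(\Phi)=0$. The group $G$ is an increasing union of finitely generated free groups. By Theorem \ref{nilsp:thm}(iv) and compactness, each orbit map $g\mapsto T_gy$ lifts to a morphism $f:G\to E$. The pairs $(y,f)$ form a compact $G$-space under the shift. Let $Y'$ be a minimal subset. Evaluation at any $g$ maps its dynamical cubes to cubes of the $k$-step nilspace $E$. So $Y'$ is $k$-step, and $v(y,f)=\kappa(f(0))$ proves the claim.

By \eqref{sated}, for every $\varepsilon>0$ there is $v\in C(Y,S)$ with $\Phi(c,v\circ c)<\varepsilon$ for all $c$. Taking constant cubes, we see that $v(y)$ is within $\varepsilon$ of the image of the fiber above $y$. For small $\varepsilon$ the nearest point is unique and defines a continuous section $\sigma:Y\to E$. For each $c$, the map $\sigma\circ c$ differs from a cube by elements of $U$ of norm $O(\varepsilon)$. Thus the cocycle of $\sigma$ is uniformly small, and $E$ splits by Theorem \ref{nilsp:thm}(iii).

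\textit{Step 3: general $U$.}
Let $\mathcal M$ be the group of continuous morphisms $P:E\to\mathcal D_j(\T)$ that satisfy $P(x+u)=P(x)+\chi(u)$ for some $\chi\in\hat U$. Step 2, applied to $E/\ker\chi$, shows that the map $\mathcal M\to\hat U$ is onto.

Its kernel is the group of continuous morphisms $P:Y\to\mathcal D_j(\T)$. This group is divisible. Indeed, $\{(y,t):nt=P(y)\}\subset Y\times\mathcal D_j(\T)$ is an extension of degree $j$ with group $\frac1n\Z/\Z$, and it splits by Step 2.

Hence $\mathcal M\to\hat U$ has a homomorphic section. By duality we obtain a $U$-equivariant continuous morphism $E\to\mathcal D_j(U)$. Its zero set is the image of a splitting of $E$.
\end{proof}

\begin{cor}\label{tf:cor}
If $G$ is torsion-free, every ergodic $G$-system of order $<k+1$ is a factor of a $k$-step nilpotent system.
\end{cor}
\begin{proof}
Apply Proposition \ref{split:prop} to the model given by Theorem \ref{top:thm}(i). Let $Y_j$ be the canonical nilspace factors of $Y$. Let $h$ be a translation of $Y_{j-1}$, where $2\le j\le k$, and let $E\to Y_{j-1}$ be the extension attached to it by Theorem \ref{nilsp:thm}(ii).

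The pullback of $E$ to $Y$ splits, which gives a continuous morphism $Y\to E$ over $Y_{j-1}$. Since $E$ is $(j-1)$-step, this morphism factors through $Y_{j-1}$. So $E$ splits and $h$ lifts to $Y_j$. The structure groups also act by translations, so by induction the translation group of $Y$ is transitive. Being nilpotent, it preserves a probability measure. This is the unique $G$-invariant measure by Theorem \ref{top:thm}(ii), and the corollary follows.
\end{proof}

\section{The bounded torsion case}\label{bdd:sec}
Suppose that the torsion subgroup $B$ of $G$ has exponent $m\ge2$. By the Baer--Fomin theorem, $G=A\oplus B$ with $A$ torsion-free. We first confine the action of $B$ to a totally disconnected factor.

\begin{prop}\label{join:prop}
Every $k$-step minimal $G$-system $X$ is a factor of a minimal subset of $X'\times D$, where $X'$ and $D$ are $k$-step minimal $G$-systems, $B$ acts trivially on $X'$, and $D$ is totally disconnected.
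\end{prop}
\begin{proof}
Let $(a,b)\in G$ act on $X^{\Z/m\Z}$ by $T_{a+jb}$ in the coordinate $j$. Let $\widetilde X$ be the orbit closure of a constant tuple $z_0$. It is distal, hence minimal, and it is $k$-step. Its elements are morphisms $\Z/m\Z\to X$. The coordinate $j=1$ is a factor map onto $X$. The coordinate $j=0$ is a factor map onto a system $X'$ on which $B$ acts trivially. Let $D$ be the factor formed by the connected components of $\widetilde X$. We show that $\widetilde X\to X'\times D$ is injective.

Let $F$ be a compact $k$-step nilspace with Lie structure groups. The constant maps are open and closed among the morphisms $\Z/m\Z\to F$. Indeed, by induction on $k$, a morphism close to a constant has constant projection to $F_{k-1}$. It then has the form $j\mapsto x+P(j)$, where $P$ is a polynomial of degree $\le k$ with values in the last structure group and $P(0)=0$. Lemma \ref{per:lem} gives $m^kP=0$. The $m^k$-torsion of a compact abelian Lie group is finite and $P$ is small, so $P=0$.

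By Theorem \ref{nilsp:thm}(i), it follows that the connected component of $z_0$ consists of constant tuples. So no other point has the same image as $z_0$ in $X'\times D$.

Now let $z,z'$ have the same image, and choose $g_i$ with $T_{g_i}z\to z_0$. Every limit point of $T_{g_i}z'$ has the same image as $z_0$, and therefore equals $z_0$. Thus $z$ and $z'$ are proximal, and $z=z'$ by distality.
\end{proof}

\begin{prop}\label{gen:prop}
Every ergodic $G$-system of order $<k+1$ is a factor of an ergodic system generated by a $k$-step nilpotent factor and by phase polynomials $P$ of degree $\le k$ with $m^kP=0$.
\end{prop}
\begin{proof}
We use repeatedly that an ergodic joining of countably many systems lifts to an ergodic joining of any given ergodic extensions of them. By Theorem \ref{top:thm} and Proposition \ref{join:prop}, our system is a factor of an ergodic joining of $X'$ and $D$.

The quotient of a compact totally disconnected space by a compact group action is totally disconnected. So all structure groups of $D$ are totally disconnected, and by Theorem \ref{nilsp:thm}(i), $D$ is an inverse limit of finite nilspaces $F$. Let $D_F$ be the dynamical factor generated by $D\to F$.

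A morphism $\Z\to F$ is determined by $k+1$ consecutive values. Hence there are finitely many such morphisms, and they have a common period $n$. So $nG$ acts trivially on $D_F$. Theorem \ref{known:thm}(iii), applied to $G/nG$, shows that $D_F$ is a factor of an ergodic system generated by phase polynomials of degree $\le k$. (If $G/nG$ is finite, $D_F$ is itself such a system.) The same therefore holds for $D$.

Let $\Pol(G,U)$ be the compact group of polynomial maps $G\to U$ of degree $\le k$, with the shift action. By recording the values of the generating polynomials along orbits, we see that $D$ is a factor of $\Pol(G,\T)^{\mathbb N}$ with an ergodic measure. The addition map
$$\Pol(A,\T)\times\Pol(G,m^{-k}\Z/\Z)\longrightarrow\Pol(G,\T)$$
is continuous and equivariant. It is onto, since $m^k(P(a,b)-P(a,0))=0$ by Lemma \ref{per:lem}. So ergodic measures lift through its countable power.

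Our system is thus a factor of an ergodic joining of three systems: $X'$, a system on $\Pol(A,\T)^{\mathbb N}$, and a system on $\Pol(G,m^{-k}\Z/\Z)^{\mathbb N}$. The first two generate an ergodic $A$-system of order $<k+1$. We replace it by the extension given by Corollary \ref{tf:cor}.
\end{proof}

\begin{prop}\label{tower:prop}
An ergodic system $W$ generated as in Proposition \ref{gen:prop} is a nilpotent system of step $O_{k,m}(1)$.
\end{prop}
\begin{proof}
Split each generating polynomial into its primary components $P:W\to\Z/p^e\Z$, where $p^e$ divides $m^k$. Following \cite[Appendix D]{BTZ}, we pass to digits. By Lucas' theorem the $i$-th base $p$ digit of $P$, for $i<e$, is $\binom P{p^i}\bmod p$. Along any homomorphism $\Z^l\to G$, the values of $P$ lift to an integer valued polynomial of degree $\le k$. So this digit is a phase polynomial of degree $\le kp^i$. Hence $W$ is generated by the nilpotent factor and by $\F_p$-valued phase polynomials of degree $\le km^k$, with $p\mid m$.

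Start with the nilpotent factor. For each $p\mid m$, and for $j=1,\dots,km^k$ in turn, adjoin all $\F_p$-valued phase polynomials of degree $\le j$ on $W$. We claim that Lemma \ref{ext:lem} applies at each stage. As the number of stages is $O_{k,m}(1)$, this proves the proposition.

Let $W'$ be the factor before a given stage. Choose a basis of the space of these polynomials modulo the $W'$-measurable ones. It is at most countable by Lemma \ref{sep:lem}, and it defines a map $P:W\to U$ into a product of copies of $\F_p$. The coordinates of $\rho(g,\cdot)=\Delta_{T_g}P$ have degree $\le j-1$, so they are $W'$-measurable.

For a non-zero $\chi\in\hat U$ put $f=e^{2\pi i\chi\circ P}$. Then $\bar f\,E(f|W')$ is invariant, hence constant. Since $f$ is not $W'$-measurable, the constant is $0$. Thus $P$ is uniformly distributed and independent of $W'$, and the new factor is $W'\times_\rho U$.
\end{proof}

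\section{Proof of the main theorems}\label{end:sec}

\begin{lem}\label{theta:lem}
If the torsion subgroup of $G$ has unbounded exponent, there is a homomorphism $\theta:G\to\Q/\Z$ satisfying the hypothesis of Proposition \ref{obs:prop}.
\end{lem}
\begin{proof}
There are cyclic subgroups $C_i\le G$ of prime power order tending to infinity. A random character of the torsion subgroup is injective on $C_i$ with probability at least $1/2$. By Fatou's lemma, some character is injective on infinitely many $C_i$. It takes values in the divisible group $\Q/\Z$, so it extends to a homomorphism $\theta:G\to\Q/\Z$. If $\theta$ is injective on $C_i$ and $n=|C_i|$, then $C_i$ contains the required $g_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main:thm}]
The implication (i)$\Rightarrow$(ii) and the bound on the step follow from Corollary \ref{tf:cor} if $m=1$, and from Propositions \ref{gen:prop} and \ref{tower:prop} otherwise. The implication (ii)$\Rightarrow$(iii) is trivial.

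If (i) fails, take $\theta$ from Lemma \ref{theta:lem} and put $H=\theta(G)$. By Proposition \ref{order:prop}, $X_H$ is an ergodic $G$-system of order $<4$. By Propositions \ref{fg:prop} and \ref{obs:prop}, it is not a factor of an inverse limit of nilpotent systems. So (iii) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact:thm}]
We first show that no homomorphism $\theta:G\to\Q/\Z$ has infinite image $H$. Otherwise $X_H$ would be an inverse limit of nilpotent $G$-systems $\mG/\Gamma$, on each of which $\ker\theta$ acts trivially. After dividing $\mG$ by the kernel of its action, these become nilpotent $H$-systems. This contradicts Propositions \ref{fg:prop} and \ref{obs:prop} for the acting group $H$.

Let $L\le G$ be generated by a maximal independent set of elements of infinite order. Its rank is finite. Otherwise $L$ would map onto $\Q/\Z$, and this map would extend to $G$. The torsion group $G/L$ has some finite exponent $m$, by Lemma \ref{theta:lem}. Then $mG\le L$ is free of finite rank, so $G\cong mG\oplus\{g:mg=0\}$. The last assertion now follows from Theorem \ref{known:thm}(i).
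\end{proof}

\appendix
\section{Minimal systems and nilspaces}\label{nil:app}
Let $G$ act minimally on a compact space $X$. The set $C^l(X)$ of \emph{dynamical cubes} is the closure of the set of tuples $(T_{\omega_1g_1+\dots+\omega_lg_l}x)_{\omega\in\{0,1\}^l}$. We call $X$ a \emph{$k$-step minimal system} if two elements of $C^{k+1}(X)$ that agree at all but one vertex are equal. A minimal subset of a countable product of such systems is again one.

\begin{thm}\label{top:thm}
\begin{enumerate}[(i)]
\item Every ergodic $G$-system of order $<k+1$ is isomorphic to a $k$-step minimal system with an invariant measure \cite[Theorem 5.11]{CS}; see also \cite{AJS}.
\item A $k$-step minimal system has a unique invariant probability measure, and with this measure it has order $<k+1$ \cite{AJS}.
\item A $k$-step minimal system is distal, and its factors are $k$-step. Its dynamical cubes make it a compact $k$-step nilspace on which $G$ acts by translations \cite{GGY}.
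\end{enumerate}
\end{thm}

For nilspaces we refer to \cite{ACS,C1,C2}. A \emph{morphism} is a map that sends cubes to cubes. An abelian group carries its affine cubes, and $\mathcal D_j(U)$ denotes $U$ with the cubes whose alternating sum vanishes on every $(j+1)$-dimensional face.

A compact \emph{nilspace extension of degree $j$} is a quotient $E\to Y$ by a free action of a compact abelian group $U$, in which the cubes above each cube of $Y$ form an orbit of the cubes of $\mathcal D_j(U)$. If $Y$ is $k$-step and $j\le k$, then $E$ is $k$-step. The extension \emph{splits} if it has a continuous section that is a morphism. The \emph{cocycle} of a section $\sigma$ assigns to $c\in C^{j+1}(Y)$ the alternating sum of $\sigma\circ c-\tilde c$, where $\tilde c$ is any cube above $c$.

\begin{thm}\label{nilsp:thm}
Let $Y$ be a compact $k$-step nilspace with canonical factors $Y_j$ and structure groups $U_j$.
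\begin{enumerate}[(i)]
\item $Y$ is an inverse limit of compact $k$-step nilspaces whose structure groups are Lie quotients of the $U_j$ \cite{ACS,C2}.
\item The continuous translations of $Y$ form a $k$-step nilpotent Polish group containing $U_k$. For $k\ge2$, each continuous translation $h$ of $Y_{k-1}$ determines a compact extension of $Y_{k-1}$ of degree $k-1$ with group $U_k$. If this extension splits, then $h$ lifts to a continuous translation of $Y$ \cite{ACS,C1,C2}.
\item For every $j$ and every compact abelian Lie group $U$ there is $\varepsilon>0$ with the following property. An extension of $Y$ of degree $j$ with group $U$ splits if it has a continuous section whose cocycle is everywhere within $\varepsilon$ of $0$ \cite{ACS,GMV}.
\item Every morphism $\Z^n\to Y$ lifts to a morphism into any given extension of $Y$ \cite[Appendix A]{CGSS1}.
\end{enumerate}
\end{thm}

\section{Polynomials on the integers}
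Here $\partial q(j)=q(j+1)-q(j)$.

\begin{lem}[Periodic polynomials]\label{per:lem}
Let $q$ be a polynomial of degree $\le k$ from $\Z$ to an abelian group. If $q$ has period $m$, then $m^k(q(j)-q(0))=0$ for all $j$.
\end{lem}
\begin{proof}
Periodicity gives $m\,\partial q=-\sum_{i\ge2}\binom mi\partial^iq$. Iterating, $m^k\partial q$ is an integer combination of the $\partial^iq$ with $i>k$, so it vanishes.
\end{proof}

\begin{lem}[Small polynomials and their roots]\label{small:lem}
For each $d\ge1$ there are $c_d,C_d>0$ with the following properties. Let $q:\Z\to\T$ be a polynomial of degree $\le d$, let $n\ge d$, and put $\delta=\frac1n\sum_{j=1}^{(d+2)n}\|q(j)\|$.
\begin{enumerate}[(i)]
\item If $\delta<c_d$, then $q=h\bmod1$ for a real polynomial $h$ of degree $\le d$ with $|h(j)|\le C_d\delta$ for $j=0,\dots,n$.
\item If $u:\Z\to\T$ is a polynomial of degree $\le d$ and $nu=q$, then $\|d!\,(u(n)-u(0))\|\le C_d\delta$.
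\end{enumerate}
\end{lem}
\begin{proof}
Average the identity $q(j)=\sum_{i=1}^{d+1}(-1)^{i+1}\binom{d+1}iq(j+il)$ over $1\le l\le n$. This gives $\|q(j)\|\le2^{d+1}\delta$ for $0\le j\le n$. Let $h(j)$ be the real representative of $q(j)$ nearest to $0$. If $\delta<4^{-d-1}$, the differences $\partial^{d+1}h$ within $[0,n]$ are integers of absolute value less than $1$, so they vanish. Thus $h$ extends to a real polynomial of degree $\le d$. It agrees with $q$ modulo $1$ at $d+1$ consecutive integers, hence everywhere. This proves (i).

In (ii) we may assume $\delta<c_d$, by taking $C_d$ large. The polynomial $v=u-h/n$ satisfies $nv=0$. We have $v(n)-v(0)=\sum_{i=1}^d\binom ni\partial^iv(0)$, and $n$ divides $i\binom ni$. So $d!\,(v(n)-v(0))=0$, and $d!\,(u(n)-u(0))=d!\,(h(n)-h(0))/n$ modulo $1$. The bound follows from (i), after enlarging $C_d$.
\end{proof}

\end{document}
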